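# Stanley sequences whose gaps tend to infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős, Lev, Rauzy, Sándor and Sárközy asked whether the greedy progression-free extension of some finite set has gaps tending to infinity. We show that it can, and that the gaps can grow polynomially. Our sequences satisfy $a_n\asymp n^\lambda$, and the exponents $\lambda$ obtained are dense in $[1,2]$.

## 1. Introduction

A subset of $\mathbb Z$ or $\mathbb Z/b$ is *3-free* if $x+z=2y$ has no solution in it other than $x=y=z$. Let $A$ be a finite 3-free set of nonnegative integers. The *Stanley sequence* $S(A)=(a_n)$ is obtained by repeatedly appending the least larger integer that keeps the set 3-free [OS].

Erdős, Lev, Rauzy, Sándor and Sárközy [E, Problem 4] asked:

> Is there a finite set $A$ for which $S(A)$ satisfies $a_{n+1}-a_n\to\infty$?

**Previous results.** Savchev and Chen [SC] constructed a maximal 3-free set with gaps tending to infinity, but it is not a Stanley sequence. The best result for Stanley sequences is due to Moy and Rolnick [MR], who showed that $\liminf(a_{n+1}-a_n)$ can be an arbitrarily large finite number. They expected the answer to Problem 4 to be negative.

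Every Stanley sequence satisfies $a_n\le(\frac12+o(1))n^2$ [GR, M], and this remains the best upper bound (see [Sa]). Its order is sharp for the covering problem in which 3-freeness is dropped [KSY]. To my knowledge, every Stanley sequence whose growth has been determined has $a_n\asymp n^{\log_23}$ [OS, R, MR].

**Theorem.** *Let $1\le\lambda_1<\lambda_2\le2$, and let $A_0$ be a finite 3-free set of nonnegative integers. There are a finite 3-free set $A$ with initial segment $A_0$, an exponent $\lambda\in(\lambda_1,\lambda_2)$, and constants $c,\delta>0$ such that $S(A)=(a_n)$ satisfies*
$$a_{n+1}-a_n\ge c\,n^{\delta}\qquad\text{and}\qquad a_n\asymp n^\lambda .$$

This answers Problem 4 affirmatively. It has three further consequences.

1. The exponent $2$ in the upper bound of [GR, M] is best possible.
2. There is no constant $\alpha<1$ such that every Stanley sequence has counting function $O_{A,\epsilon}(x^{\alpha+\epsilon})$. This answers [E, Problem 2], as stated in [M], negatively when $\alpha$ is required to be independent of $A$.
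3. The Odlyzko–Stanley dichotomy for general finite seeds, that $a_n\asymp n^{\log_23}$ or $a_n\asymp n^2/\log n$ [R, Conjecture 1.1], is false.

Our seeds are very large. The theorem says nothing about two-element seeds, and it does not decide whether a single Stanley sequence can have $a_n=n^{1+o(1)}$.

**Method.** Write $2Y-X=\{2y-x:x\in X,\ y\in Y\}$. We use the following immediate criterion.

> If $S\subset\mathbb Z_{\ge0}$ is infinite and 3-free, and every sufficiently large $n\notin S$ equals $2y-x$ with $x<y$ in $S$, then $S=S(A)$ for every sufficiently long initial segment $A$ of $S$.

The starting point is Rolnick's method [R] of verifying this criterion block by block. One computes the sets $2Y-X$ for pairs of blocks and moves them with the cover-shift identity
$$2(Y+s)-(X+t)=(2Y-X)+(2s-t).$$
In his shift theorem, the offset of a block doubles from one block to the next. We arrange that the internal spacings of the blocks double as well, using the weights $2^{k-i}b^i$. These weights appear, for a fixed $k$, in [MR].

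Sections 2 and 3 construct finitely many types of block. The complement of each block is exactly covered, locally, by pairs of earlier blocks. Section 4 builds a finite configuration in which every block has the pairs it needs. Section 5 takes many copies of this configuration, in order to cover all remaining residue classes modulo a prime. Section 6 destroys the unwanted progressions between copies, using separate digit positions for each.

Spending one coordinate on each forbidden configuration is in the spirit of Haight [H]. Encoding progressions by triangles goes back to Ruzsa and Szemerédi [RS]. General finite constructions of the type in Section 4 appear in [HO], but we give a direct proof.

Apart from Chernoff's inequality, the only result we quote is Behrend's theorem [B]: $[0,x)$ contains a 3-free set of $x^{1-o(1)}$ integers.

Throughout, $\mathcal C=\{\pm1,\pm2,\pm4\}$.

## 2. Digit sets

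Fix $\tau\in(0,\frac12)$ with $1/(1-\tau)\in(\lambda_1,\lambda_2)$. For odd $q\to\infty$, choose an odd multiple $b$ of $q(q+2)$ with $q=b^{\tau+o(1)}$. Let $H_0,H_1\le\mathbb Z/b$ be the subgroups of orders $q$ and $q+2$. Thus $H_0\cap H_1=\{0\}$.

**Lemma 1.** *For large $q$ and $\varepsilon\in\{0,1\}$ there are sets $G_\varepsilon,L_{\varepsilon,1},L_{\varepsilon,2},L_{\varepsilon,3}\subset\mathbb Z/b$, called the digit sets of kind $\varepsilon$, with the following properties.*

* **(D1)** *Each digit set of kind $\varepsilon$ is 3-free and meets every coset of $H_\varepsilon$ exactly once.*
* **(D2)** *If $D$ has kind $1-\varepsilon$ and $\{|\alpha|,|\beta|\}=\{1,2\}$, then $\alpha G_\varepsilon+\beta D=\mathbb Z/b$.*
* **(D3)** *If $\emptyset\ne I\subseteq\{1,2,3\}$, $c_s\in\mathcal C$ and $d_s\in L_{0,s}\cup L_{1,s}$, then $\sum_{s\in I}c_sd_s$ is at distance more than $20$ from $b\mathbb Z$.*
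* **(D4)** *No digit set contains $\pm(b-1)/2$, and $\pm G_0\cup\pm G_1$ contains no two consecutive residues.*

*Proof.* **Step 1: a short set meeting every coset often.** Put $Q=b/|H_\varepsilon|$. Cover $[0,Q)$ by random translates of a Behrend set and split by parity. This partitions its integers into $m=b^{o(1)}$ 3-free sets $U_i$, each of constant parity.

Take a 3-free set of $qb^{-o(1)}$ even integers in $[0,q/(2\log b)]$, and split it into $m$ nearly equal parts $C_i$. Let
$$P_\varepsilon=\bigcup_i\,(U_i+QC_i)\subset[0,b/\log b].$$
A progression in $P_\varepsilon$ gives $Q|c+c''-2c'|=|u+u''-2u'|<2Q$. Hence $c=c'=c''$, and then $u=u'=u''$. So $P_\varepsilon$ is 3-free. It has no two consecutive elements, and it has at least $qb^{-o(1)}$ elements in each coset of $H_\varepsilon$.

**Step 2: reservoirs.** Fix sixteen real numbers, independent of $b$, which together with $1$ are linearly independent over $\mathbb Q$. Assign two of them, as *centres*, to each of the eight digit sets to be constructed.

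The *reservoir* of a digit set of kind $\varepsilon$ is the union modulo $b$ of two *pieces* $P_\varepsilon+\lfloor\theta b\rfloor$, one for each of its centres $\theta$. For large $b$, a progression in a reservoir lies in one piece and is a progression of integers. So reservoirs are 3-free.

Let $\Theta_\varepsilon\subset\mathbb R/\mathbb Z$ consist of:

* the point $1/2$;
* the points $\pm\theta$, for $\theta$ a centre of $G_0$ or $G_1$;
* the points $2\theta-\theta'$, $(\theta+\theta')/2$ and $(\theta+\theta'+1)/2$, for $\theta,\theta'$ centres of $G_\varepsilon$.

Let $\Omega_\varepsilon$ be the set of $e\in\mathbb Z/b$ with $e/b$ at distance more than $5/\log b$ from $\Theta_\varepsilon$. No element of $\Omega_\varepsilon$ forms a progression with two elements of the reservoir of $G_\varepsilon$.

Let $D,\alpha,\beta$ be as in (D2), and let $z\in\mathbb Z/b$. We claim that
$$(z-\beta P)/\alpha\subseteq\Omega_\varepsilon\quad\text{for one of the two pieces $P$ of the reservoir of $D$.}\tag{1}$$
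Otherwise, for large $b$, the centres $\theta_1,\theta_2$ of $D$ would satisfy $\beta(\theta_1-\theta_2)\equiv\alpha(\xi-\xi')\pmod 1$ for some $\xi,\xi'\in\Theta_\varepsilon$. An element of $\Theta_\varepsilon$ involves at most one of $\theta_1,\theta_2$, and only with coefficient $\pm1$. Linear independence then forces $|\alpha|=|\beta|$, a contradiction.

**Step 3: a sparse, spread-out part of $G_\varepsilon$.** Put $\nu=\min(\tau,\frac12-\tau)/3$ and $p=b^{-1/2-\nu}$. Carry out the following first for $\varepsilon=1$ and then for $\varepsilon=0$.

Sample the elements of $\Omega_\varepsilon$ independently with probability $p$. Delete each sampled element that

* lies in a nontrivial sampled progression, or
* is congruent to another sampled element modulo $H_0$ or $H_1$, or
* equals $\pm e\pm1$, where $e$ is another sampled element or, when $\varepsilon=0$, an element of $E_1$.

Call the remaining set $E_\varepsilon$. The expected number of deletions is $O(p^3b^2+p^2bq)=O(b^{1/2-3\nu})$. So with probability $1-o(1)$ there are at most $b^{1/2-2\nu}$ deletions, and $|E_\varepsilon|\le2pb$.

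Now *prune* the reservoir of $G_\varepsilon$. Remove all cosets of $H_\varepsilon$ that meet $E_\varepsilon$, and all elements that form a progression with two elements of $E_\varepsilon$. This removes $O(b^{1-2\nu})$ elements, so each piece still has size $b^{1-o(1)}$. The reservoirs of the sets $L_{\varepsilon,s}$ are not pruned.

With probability $1-o(1)$, the following two statements also hold.

*(a) Every coset of $H_\varepsilon$ that misses $E_\varepsilon$ meets the pruned reservoir.*

Fix a coset $u$. Join two distinct cosets if they form a progression with $u$ in some order. This graph has maximum degree at most $3$, so it is a union of five matchings. In each matching, the edges with both ends hit by the sample occur independently, and their expected number is $O((b/q)(pq)^2)=O(qb^{-2\nu})$. By Chernoff's inequality and a union bound over $u$, every coset missing $E_\varepsilon$ loses only $O(qb^{-2\nu})$ elements. It began with at least $qb^{-o(1)}$.

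*(b) For all $z,\alpha,\beta$ and every $D\ne G_0$ of kind $1-\varepsilon$, at least $b^{1/2-\nu-o(1)}$ elements $e\in E_\varepsilon$ have $(z-\alpha e)/\beta$ in the final reservoir of $D$.*

That reservoir is already fixed when $E_\varepsilon$ is sampled. By (1), there are $b^{1-o(1)}$ suitable elements of $\Omega_\varepsilon$. Apply Chernoff's inequality and a union bound, and subtract the deletions.

Fix outcomes for which all these statements hold.

**Step 4: transversals.** Form $L_{\varepsilon,s}$ by choosing one element of its reservoir in each coset of $H_\varepsilon$. Form $G_\varepsilon$ by adding to $E_\varepsilon$ one element of the pruned reservoir in each coset that misses $E_\varepsilon$. Make all choices uniformly and independently.

Properties (D1) and (D4) hold by construction. Property (D3) follows from the linear independence of the centres.

For (D2), the elements $(z-\alpha e)/\beta$ in (b) lie in distinct cosets of $H_{1-\varepsilon}$. Each is chosen for $D$ with probability at least $1/(q+2)$. Therefore
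$$\Pr(z\notin\alpha G_\varepsilon+\beta D)\le\exp(-b^{2\nu-o(1)}).$$
A union bound gives (D2) for $D\ne G_0$. The case $D=G_0$ is the case $D=G_1$ with $\alpha$ and $\beta$ exchanged. ∎

Fix a sufficiently large $q$, and with it $b$ and the digit sets. From now on, residues modulo $b$ used as digits are identified with their representatives in $(-b/2,b/2)$.

## 3. Blocks and their complements

### 3.1 Places

Since $b$ is large, it is an integer power of some $\rho\in[1.33,1.34]$. Put
$$K=\bigcup_{j\in\mathbb Z}\rho^j\,(1,\,1.1),\qquad K_0=K\cap(1,b).$$
The set $K$ misses $(1.474,1.768)$ and $(1.9752,2.35)$. The second gap gives
$$|z-2y|\ge0.022\,y\qquad(y,z\in K).\tag{2}$$

Every number in $(1.34,\,1.54b)$ equals $2y-x$ with $x<y$ in $K_0$. To see this, note that two points of the $j$th interval of $K$ give $\rho^j(1,1.2)$. Taking $x$ from interval $j-i$ instead gives $\rho^j(2-1.1\rho^{-i},\,2.2-\rho^{-i})$. For $i\le j$ these ranges overlap consecutively, and their union is $\rho^j(1,\,2.2-\rho^{-j})$. For $1\le j<\log_\rho b$ the latter intervals overlap in turn, and they cover $(1.34,1.54b)$.

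Let $N$ be a sufficiently large integer in terms of $b$. A *place* is an integer $t\in NK_0$ with $t\bmod b\in G_0\cup G_1$. By (D4), distinct places differ by at least $2$. A *place set* is a nonempty 3-free set of places of diameter at most $10^{10}b$. Put
$$\mathcal A=\mathbb Z\cap[1.48N,\,1.52bN].$$

**Lemma 2.** *For every $a\in\mathcal A$ there are place sets $T'_a,T''_a$ with $\max T'_a<\min T''_a$ and $2T''_a-T'_a\supseteq\{a-4,\dots,a+4\}$.*

*Proof.* By compactness, there is $\delta_0>0$, independent of $N$ and $a$, such that $a/N=2y-x$, where $x<y$ have disjoint $\delta_0$-neighbourhoods contained in $K_0$.

For $-4\le i\le4$, use (D2) to write $a+i\equiv2g_1-g_0\pmod b$ with $g_\varepsilon\in G_\varepsilon$. Choose $t''_i\equiv g_1\pmod b$ in the interval $Ny+10^{i+5}b+[0,b)$, and put $t'_i=2t''_i-a-i$. For large $N$ these are places. Each of the sets $\{t'_i\}$ and $\{t''_i\}$ is 3-free, because each of its gaps exceeds the sum of the earlier gaps. ∎

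### 3.2 Words and blocks

A *schedule* of kind $\varepsilon$ is a sequence $D=(D_i)_{i\ge0}$ of digit sets of kind $\varepsilon$. Schedules $D^0,D^1$ of kinds $0,1$ are *compatible* if, for every $i$, we have $D^0_i=G_0$ or $D^1_i=G_1$.

The *value* of a word $w=(w_0,\dots,w_{k-1})$ is
$$[w]=\sum_{i<k}w_i\,2^{k-i}b^i.$$
A *shape* of kind $\varepsilon$ is either $0$, or the symbol $*$, or a residue $f\notin H_\varepsilon$. Given a schedule $D$, the words of each shape are as follows.

* Shape $0$: only the zero word.
* Shape $*$: all words with $w_i\in D_i$ for every $i$. Every position is called *free*.
* Shape $f\notin H_\varepsilon$: all words $(0,\dots,0,f,w_{j+1},\dots,w_{k-1})$ with $0\le j<k$ and $w_i\in D_i$ for $i>j$. Position $j$ is *marked*, and the positions $i>j$ are *free*.

Let $X_k(f,D)$ be the set of values of the words of length $k$ and shape $f$.

A *label* is a tuple $\ell=(\varepsilon,\sigma,f,T)$ consisting of a kind, a sign $\sigma=\pm1$, a shape of that kind, and a place set. There are finitely many labels. Given a schedule $D$ of kind $\varepsilon$, the *block* of $\ell$ in *generation* $k$ is
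$$B_k(\ell)=\sigma X_k(f,D)+b^kT.$$

We record four facts.

**(W1)** If $u_i\in\mathbb Z$ and $\sum_{i<k}u_i2^{k-i}b^i\equiv0\pmod{b^k}$, then the first nonzero $u_i$, if any, is divisible by $b$. In particular, distinct words have distinct values modulo $b^k$.

**(W2)** For a word of any shape and $i\le k$,
$$\Big|\sum_{h<i}w_h2^{k-h}b^h\Big|\le\Big(1-\frac1b\Big)2^{k-i}b^i.$$
Indeed, let $s_i$ be the sum divided by $2^{k-i}b^i$, so that $s_{i+1}=\frac2b(w_i+s_i)$. At a marked position, $s_i=0$ and $|w_i|\le(b-1)/2$. Elsewhere $|w_i|\le(b-3)/2$ by (D4). The bound follows by induction.

**(W3)** Every block is 3-free. Suppose three words occur in a progression, and consider the first position where they are not all equal. By (W1), their digits there form a progression modulo $b$. These digits lie all in $\{0,f\}$ or all in $D_i$, which is impossible. So the words coincide, and it remains to use that $T$ is 3-free.

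**(W4)** Let $w,w'$ use compatible schedules, and let $\{|\alpha|,|\beta|\}=\{1,2\}$. Suppose that $n\equiv\alpha[w]+\beta[w']\pmod{b^i}$ and that all positions from $i$ onward are free in both words. By (D2), the digits at these positions can be chosen one position at a time so that
$$n=\alpha[w]+\beta[w']+ab^k,\qquad a\in\mathbb Z.$$
By (W2), $|a-n/b^k|<3$.

### 3.3 Locations of blocks

Call $\ell$ *early* if its places are below $1.5N$, and *late* if they are above $1.5N$. Every label is one or the other. Put $\kappa(\ell)=2$ for early labels and $\kappa(\ell)=1$ for late labels. Define the real intervals
$$\operatorname{Hull}_k(\ell)=b^k[\min T-2,\ \max T+2],$$
$$I_k=b^k[1.49N,\,1.51bN],\qquad I_k^+=b^k[1.479N,\,1.521bN].$$
Since $N$ is large, the gaps of $K$ give the following.

* **(H1)** Hulls of generation $k$ lie in $b^k[N-2,\,0.83bN]$.
* **(H2)** If $\operatorname{Hull}_j(\ell)$ meets $I^+_k$, then $2^{j-k}=\kappa(\ell)$.
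* **(H3)** If $0\le x<y<z$ is a progression and $y,z$ lie in hulls, then $x\ge z/100$. If $x$ also lies in a hull, the three generations differ by at most one.

For (H3), inequality (2) gives $x=2y-z\ge y/50\ge z/100$, and then (H1) gives the second assertion.

A *source pair* is a pair of labels $(\ell',\ell'')$ of opposite kinds whose place sets satisfy $\max T'<\min T''$ and for which
$$2\operatorname{Hull}_k(\ell'')-\operatorname{Hull}_k(\ell')\subseteq I_k^+.$$
This condition does not depend on $k$. The *cover* of the pair in generation $k$ is $2B_k(\ell'')-B_k(\ell')$.

Labels of opposite kinds with place sets contained in $T'_a$ and $T''_a$ form a source pair. For $a\in\mathcal A$, the *filling pair* at $a$ is
$$\big((0,+,*,T'_a),\ (1,+,*,T''_a)\big).$$

**Lemma 3.**

*(a) For compatible schedules, the cover of the filling pair at $a$ contains every integer $n$ with $|n/b^k-a|\le2$.*

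*(b) Each label $\ell$ has a set of source pairs, called its demands, with the following property. Let $k\ge1$, and let $D^0,D^1$ be compatible schedules with $D^0_k=G_0$ and $D^1_k=G_1$. Form each block using the schedule of its kind. Put $Z=B_k(\ell)$ if $\ell$ is late, and $Z=B_{k+1}(\ell)$ if $\ell$ is early. Then the generation-$k$ covers of the demands are disjoint from $Z$, and together they contain every integer of $I_k\setminus Z$.*

It is essential that the demands depend neither on $k$ nor on the schedules.

*Proof.* Part (a) follows from (W4) and Lemma 2.

For (b), let $\ell=(\varepsilon,\sigma,f,T)$, $\mu=\kappa(\ell)\sigma$ and $X=X_k(f,D^\varepsilon)$. Separating the last digit when $\ell$ is early gives
$$Z=(\mu X+b^kU)\cup b^kU_0,$$
where $(U,U_0)$ is given by the table.

| shape | $\ell$ late | $\ell$ early |
|---|---|---|
| $0$ | $(\emptyset,\ T)$ | $(\emptyset,\ bT)$ |
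| $*$ | $(T,\ \emptyset)$ | $(bT+2\sigma G_\varepsilon,\ \emptyset)$ |
| $f\notin H_\varepsilon$ | $(T,\ \emptyset)$ | $(bT+2\sigma G_\varepsilon,\ bT+2\sigma f)$ |

If $b^k\nmid n$, write $n=b^jn'$ with $b\nmid n'$. The *lead* of $n$ is the nonzero residue $2^{j-k}n'\bmod b$. When $f\ne*$, every element of $Z$ either is divisible by $b^k$ or has lead $\mu f$.

For each $a\in\mathcal A$, choose $t'\in T'_a$ and $t''\in T''_a$ with $2t''-t'=a$. We introduce the following demands, all with place sets $\{t'\}$ and $\{t''\}$. We display only their kinds, signs and shapes.

**(i) If $f\ne*$: one demand for each residue $e\notin\{0,\mu f\}$.** Choose $g\notin H_0$ and $h\notin H_1$ with $2h-g=e$, $-g\ne\mu f$ and $2h\ne\mu f$ in $\mathbb Z/b$. This is possible because at most $2q+4<b$ values of $g$ are excluded. Take the pair $(0,+,g),(1,+,h)$.

Every element of its cover has lead $-g$, $2h$ or $e$, according to the order of the two marked positions. So the cover misses $Z$. If $n\in I_k$ has lead $e$, mark both words at the position of that lead and apply (W4). This covers $n$ for some $a\in\mathcal A$.

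**(ii) If $f\ne*$ and $a\notin U_0$.** Take the pair $(0,+,0),(1,+,0)$. Its cover is $\{ab^k\}$, which misses $Z$.

**(iii) If $f\ne0$: one demand for each $\eta\in H_\varepsilon$, omitting $\eta=0$ when $a\in U$.**

* If $\ell$ is late, put $\beta=2$ and $g=\eta/2\in\mathbb Z/b$. Take the pair $(\varepsilon,-\sigma,f),(1-\varepsilon,+,g)$.
* If $\ell$ is early, put $\beta=-1$ and $g=-\eta$. Take the pair $(1-\varepsilon,+,g),(\varepsilon,\sigma,f)$.

Here $g$ is a shape of kind $1-\varepsilon$ because $H_0\cap H_1=\{0\}$. In both cases the cover consists of the numbers
$$n=\mu[w]+\beta[w']+ab^k,$$
where $w$ has shape $f$ and $w'$ has shape $g$.

We check that such an $n$ is not in $Z$. If $\eta=0$, this follows from (W1) and $a\notin U$. So let $\eta\ne0$, and let $j$ be the marked position of $w'$.

* Suppose $j$ is not free in $w$. Then $w$ is marked at or after $j$, and $n$ has lead $\mu f+\eta$ or $\eta$. Since $f\notin H_\varepsilon$, both residues are nonzero and different from $\mu f$. Hence $n\notin Z$.
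* Suppose $j$ is free in $w$. Then $n\notin b^kU_0$, because either $f=*$ or $n$ has lead $\mu f$. If $n\equiv\mu[w'']\pmod{b^k}$ for a word $w''$ of shape $f$, then (W1) shows that $w$ and $w''$ agree below $j$, and that $\mu(w''_j-w_j)\equiv\eta\pmod b$. Thus $w_j$ and $w''_j$ are distinct elements of $D^\varepsilon_j$ in one coset of $H_\varepsilon$, contrary to (D1).

Finally, let $n\in I_k\setminus Z$ be an integer not covered by (i) or (ii). Then either $f=*$, or $f\ne0$ and $n$ has lead $\mu f$. In the second case, start a word $w$ by marking the position of that lead.

Go through the free positions of $w$ in order, keeping $n\equiv\mu[w]\pmod{b^i}$ on reaching position $i$. Let $e_i$ be the coefficient of $2^{k-i}b^i$, modulo $b$, that would extend this congruence to $b^{i+1}$. By (D1), there is a unique $w_i\in D^\varepsilon_i$ with $\eta:=e_i-\mu w_i\in H_\varepsilon$.

If $\eta=0$, continue to the next position. If $\eta\ne0$, mark $w'$ at position $i$ with the digit $g$ of (iii), and finish by (W4). If we never stop, then $n=\mu[w]+ab^k$ with $a\in\mathcal A$, and $a\notin U$ because $n\notin Z$. In every case, (iii) covers $n$. ∎

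## 4. A finite configuration meeting all its demands

**Lemma 4.** *There is a finite set $V\subset\mathbb Z^d\setminus\{0\}$, for some $d$, with a label $\ell(x)$ attached to each $x\in V$, such that the following hold. We write $\kappa(x)=\kappa(\ell(x))$.*

* **(V1)** *For every $z\in V$ and every demand $(\ell',\ell'')$ of $\ell(z)$, there are $x,y\in V$ with labels $\ell',\ell''$ and $2y-x=\kappa(z)z$.*
* **(V2)** *For every filling pair $(\ell',\ell'')$ there are $x,y\in V$ with labels $\ell',\ell''$ and $x=2y$. Such points are called twins. Distinct points of $V$ are parallel only if they are twins. Every label is carried by some point that has no twin.*
* **(V3)** *Suppose three points of $V$, not all parallel, satisfy a linear relation with all coefficients nonzero. Then they can be named $x,y,z$ so that $2y-x=\kappa(z^*)z^*$, where $z^*$ is $z$ or its twin and $(\ell(x),\ell(y))$ is a demand of $\ell(z^*)$.*

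*Proof.* We construct an edge-coloured graph whose vertices have three *sorts*. Each vertex $i$ corresponds to a basis vector $e_i$ of $\mathbb Z^d$, and $V$ is the set of points carried by the edges.

An *ordinary colour* is a tuple $(\ell,\alpha,\gamma;s,s')$. Here $\ell$ is a label, $\alpha\in\{\pm1,\pm2,\pm4,\pm8\}$, $\gamma\in\{2,4\}$, and $s\ne s'$ are sorts. An edge of this colour joins vertices $i,j$ of sorts $s,s'$. It carries the point $\alpha e_i+\gamma e_j$, with label $\ell$.

There is also one *twin colour* for each filling pair $(\ell',\ell'')$. Its edges join vertices $i,j$ of sorts $1,2$. Such an edge carries $2e_i+4e_j$ with label $\ell'$, and $e_i+2e_j$ with label $\ell''$.

Consider a colour $c$ with sorts $s,s'$, a point $z=\alpha e_i+\gamma e_j$ that it carries, and a demand $(\ell',\ell'')$ of $\ell(z)$. Let $s''$ be the third sort. Define
$$\begin{aligned}
c'&=(\ell',-\alpha,4;s,s''), & c''&=(\ell'',\gamma/2,2;s',s'') &&\text{if }\kappa(z)=1,\\
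c'&=(\ell',-2\gamma,4;s',s''), & c''&=(\ell'',\alpha,2;s,s'') &&\text{if }\kappa(z)=2.
\end{aligned}$$
These are ordinary colours. Call the three-element set $\{c,c',c''\}$ a *rule*. In any triangle with these colours, the points $x,y$ carried by $c',c''$ satisfy $2y-x=\kappa(z)z$.

Let $\Pi$ be the family of all sets of at most three colours that are not rules. A vertex of our graph is a pair $(s,p)$, where $s$ is a sort and $p=(p_\pi)_{\pi\in\Pi}$ is a tuple of vertices of the Petersen graph. For a colour $c$ with sorts $s,s'$, join $(s,p)$ to $(s',p')$ in colour $c$ if, for every $\pi\in\Pi$,
$$p_\pi\ne p'_\pi,\qquad\text{and}\qquad p_\pi\text{ is adjacent to }p'_\pi\iff c\in\pi .$$
Every colour occurs. No edge has two colours, since $\Pi$ contains all singletons.

*The colours of every triangle form a rule.* Otherwise they form a set $\pi\in\Pi$, and coordinate $\pi$ gives a triangle in the Petersen graph.

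*Every edge extends to a triangle for every rule containing its colour.* Given two distinct Petersen vertices, there is a third vertex with any prescribed adjacencies to them, unless this would create a triangle. No $\pi\in\Pi$ contains a rule, so the required vertex can be chosen coordinate by coordinate.

The second statement gives (V1), and (V2) is immediate.

For (V3), every endpoint of one of the three carrying edges must belong to at least two of them. So the edges are all equal or form a triangle. In the first case the points are parallel. In the second case the colours form a rule, which gives the stated relation. ∎

## 5. Many copies modulo a prime

Let $\Delta$ be the set of nonzero vectors that are sums of at most three vectors $cx$, with $c\in\mathcal C$ and $x\in V$. It is finite and symmetric.

**Lemma 5.** *For every large prime $M$ there is a nonempty finite family of homomorphisms $\varphi_u:\mathbb Z^d\to\mathbb Z/M$ such that:*

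* **(T1)** *For $v,v'\in\Delta$ and $u\ne u'$, we have $\varphi_u(v)\ne0$ and $\varphi_u(v)\ne\varphi_{u'}(v')$.*
* **(T2)** *For all $x,y\in V$ and every residue $r\ne0$, there are $u\ne u'$ with $2\varphi_{u'}(y)-\varphi_u(x)=r$ and with the following property. If*
$$\varphi_u(v)+\varphi_{u'}(v')+\varphi_{u''}(v'')=0,\qquad v,v',v''\in\Delta,\quad u''\notin\{u,u'\},$$
*then $(v,v')$ is a rational multiple of $(-x,2y)$.*

*Proof.* Choose $m=\lfloor M^{0.6}\rfloor$ homomorphisms uniformly and independently. At the end we delete every index involved in a violation of (T1).

Fix $x,y,r$. Call a pair $(u,u')$ of distinct indices a *candidate* if $2\varphi_{u'}(y)-\varphi_u(x)=r$.

Form at least $M^{0.1}$ disjoint groups of $2\lfloor\sqrt M/3\rfloor$ indices, and halve each group. For pairs taken from the first and second halves of a group, the candidate events are pairwise independent and have probability $1/M$. By Bonferroni's inequality, each group contains a candidate with probability at least $1/10$. So with probability $1-o(1/M)$ there are $18$ disjoint candidates.

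Call a candidate *spoiled* if $\varphi_u(v)+\varphi_{u'}(v')=c$, where

* $(v,v')\in(\Delta\cup\{0\})^2$ is not a rational multiple of $(-x,2y)$, and
* either $c=0$, or $c=\varphi_{u''}(v'')$ for some $v''\in\Delta$ and some *witness* $u''\notin\{u,u'\}$.

For large $M$, the vectors $(v,v')$ and $(-x,2y)$ are linearly independent modulo $M$. So for fixed $v,v',c$, the candidate equation and the spoiling equation hold together with probability $M^{-2}$.

Suppose $18$ disjoint candidates are spoiled, and choose at most one witness for each. A digraph of maximum outdegree one is 3-colourable. Hence some six of these candidates have all their witnesses outside their own twelve indices.

Fix six disjoint pairs and condition on all the other homomorphisms. Each pair is then, independently, a candidate spoiled in this way with probability $O(m/M^2)$. So the probability that $18$ disjoint spoiled candidates exist is
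$$O\big(m^{12}(m/M^2)^6\big)=O(M^{-1.2}).$$
By a union bound, there is an outcome in which every triple $(x,y,r)$ has an unspoiled candidate.

For a candidate, $\varphi_u(v)+\varphi_{u'}(v')$ is nonzero whenever $(v,v')\in\Delta^2$ is a rational multiple of $(-x,2y)$, because $r\ne0$ and $M$ is large. So an unspoiled candidate is involved in no violation of (T1). It survives the deletion and gives (T2). ∎

## 6. Proof of the theorem

### 6.1 Construction

Fix $M$ and the family $(\varphi_u)$. Call the indices $u$ *tracks*, and call the pairs $(u,x)$ with $x\in V$ *sites*. The *box* of a site in generation $k$ is
$$\operatorname{Box}_k(u,x)=\{n\in\mathbb Z:\ n\equiv2^k\varphi_u(x)\ (\mathrm{mod}\ M),\ \ n/M\in\operatorname{Hull}_k(\ell(x))\}.$$

Suppose $n_1<n_2<n_3$ is a progression with $n_s\in\operatorname{Box}_{k_s}(u_s,x_s)$, and put $k=\min k_s$. By (H3),
$$\sum_{s=1}^3c_s\varphi_{u_s}(x_s)=0,\qquad (c_1,c_2,c_3)=(2^{k_1-k},\,-2^{1+k_2-k},\,2^{k_3-k})\in\mathcal C^3.\tag{3}$$
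Call an ordered triple of sites from three distinct tracks *dangerous* if its boxes contain such a progression for some choice of generations. There are finitely many dangerous triples, and they do not depend on any schedules.

Lift each $\varphi_u$ to a homomorphism $\Phi_u:\mathbb Z^d\to\mathbb Z$, in such a way that
$$\sum_{s=1}^3c_s\Phi_{u_s}(x_s)\ne0\quad\text{for all distinct }u_1,u_2,u_3,\text{ all }x_s\in V\text{ and all }c_s\in\mathcal C.\tag{4}$$
This is possible because finitely many hyperplanes cannot cover a coset of a full-rank lattice. Put $F=\max_{u,\,x\in V}|\Phi_u(x)|$, and choose $j_0$ with
$$12F\,(2/b)^{j_0}<1.\tag{5}$$

Give each dangerous triple four digit positions of its own. Choose $J>j_0$ large enough that all these positions can be taken in $[j_0,J)$.

For each track $u$, define schedules $D^{u,0}$ and $D^{u,1}$ as follows. Suppose position $i$ belongs to the dangerous triple $((u_s,x_s))_{s=1}^3$, and let $\varepsilon_s$ be the kind of $\ell(x_s)$. Put
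$$D^{u_s,\varepsilon_s}_i=L_{\varepsilon_s,s}\qquad(s=1,2,3).$$
In all other cases put $D^{u,\varepsilon}_i=G_\varepsilon$. The three tracks of a dangerous triple are distinct, so:

**(C)** The schedules $D^{u,0}$ and $D^{u',1}$ are compatible if $u=u'$, or if no dangerous triple involves both $u$ and $u'$.

The *cluster* of the site $(u,x)$ in generation $k$ is
$$S_k(u,x)=2^k\Phi_u(x)+M\,B_k(\ell(x)),$$
where the block uses the schedule of track $u$ of the appropriate kind. By (W2) and (5), a cluster lies in its box when $k\ge J$.

Choose $k_0\ge J$ so large that all elements of clusters of generation at least $k_0$ exceed $100a$ for every $a\in A_0$. Define
$$S=A_0\cup\bigcup_{k\ge k_0}\ \bigcup_{(u,x)}S_k(u,x).$$

### 6.2 The set $S$ is 3-free

Suppose $n_1<n_2<n_3$ is a progression in $S$. If $n_1,n_2\in A_0$, then $n_3\le2\max A_0$, so $n_3\in A_0$, which is impossible. By (H3), $n_1$ cannot be the only term in $A_0$. Hence $n_s\in S_{k_s}(u_s,x_s)$ for $s=1,2,3$, and (3) holds.

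By (T1), the number of distinct tracks among $u_1,u_2,u_3$ is not two.

**One track.** By (T1), $\sum c_sx_s=0$ in $\mathbb Z^d$.

Suppose first that the $x_s$ are all parallel. By (V2), they lie in $\{y,2y\}$ for some $y\in V$. The vectors $2^{k_s-k}x_s$ lie in $\{y,2y,4y\}$ and form a progression, so they are equal.

If both twins occur, then $2y$ occurs in generation $k$ and $y$ in generation $k+1$. The places of $y$ exceed those of $2y$, so two of the terms have ratio greater than $b/2>100$. This contradicts (H3). Therefore all three terms lie in one cluster, contrary to (W3).

Suppose next that the points are not all parallel, and name them $x,y,z$ as in (V3). Their linear relation is unique up to a scalar, so the relation $\sum c_sx_s=0$ is a multiple of $x-2y+\kappa(z^*)z^*=0$. The signs show that $y$ gives the middle term. The coefficients show that $x$ and $y$ occur in the same generation, say $j$.

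The labels of $x$ and $y$ form a source pair, so the remaining term lies in $MI_j^+$. By (H2), $z$ occurs in generation $j+\log_2\kappa(z)$. Hence
$$\kappa(z)z=2y-x=\kappa(z^*)z^*.$$
If $z\ne z^*$, then the longer twin is late and the shorter twin is early. This is impossible, because the longer twin has the smaller places.

So $z=z^*$. Cancel the offsets $2^j\Phi_u(\cdot)$ from the progression and divide by $M$. We obtain an element of the block $Z$ of $\ell(z)$ that lies in the cover of one of its demands. Since $j\ge J$, this contradicts Lemma 3(b).

**Three tracks.** The triple of sites is dangerous. Let $w^s$ be the word of $n_s$, and let $\sigma_s$ be the sign of its label. Among the four positions of this triple, choose a position $j$ that is marked in none of the three words. Note that $j<J\le k$.

By (3) and (4), $\sum c_s\Phi_{u_s}(x_s)=Me$ for an integer $e$ with $0<|e|\le12F$. Put $d_i=\sum_sc_s\sigma_sw^s_i$, so that $|d_i|\le6b$.

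Divide the equation $n_1-2n_2+n_3=0$ by $M$, reduce modulo $b^{j+1}$, and cancel the unit $2^{k-j}$. This gives
$$2^je+\sum_{i\le j}d_i2^{j-i}b^i\equiv0\pmod{b^{j+1}}.$$
Equivalently,
$$e\,(2/b)^j+\sum_{i<j}d_i\,(2/b)^{j-i}+d_j\in b\mathbb Z.\tag{6}$$
By (5), the first term has absolute value strictly between $0$ and $1$. The second has absolute value at most $12b/(b-2)<13$.

Let $I$ be the set of $s$ for which $j$ is free in $w^s$. For $s\notin I$, the word $w^s$ vanishes at all positions up to and including $j$.

If $I=\emptyset$, only the first term of (6) remains, which is a contradiction. Otherwise $d_j=\sum_{s\in I}c_s\sigma_sw^s_j$ with $w^s_j\in L_{\varepsilon_s,s}$. Then (6) places $d_j$ within $14$ of $b\mathbb Z$, contrary to (D3).

### 6.3 Every large integer outside $S$ is covered

Let $n\notin S$ be large. Choose $k\ge k_0$ with $1.5N\le n/(Mb^k)<1.5bN$. Put
$$r=2^{-k}n\bmod M,\qquad a=\lfloor n/(Mb^k)\rfloor\in\mathcal A.$$
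For any integer $R\equiv r\pmod M$ with $|R|\le3F$, inequality (5) gives
$$n=2^kR+Mn',\qquad n'\in I_k\cap\mathbb Z,\qquad|n'/b^k-a|\le2.\tag{7}$$

In each of the following cases we find sites $(u,x)$ and $(u',y)$, whose labels form a source pair, such that $n\in2S_k(u',y)-S_k(u,x)$. This suffices. Distinct places differ by at least $2$, so by (W2) and (5) the first cluster lies entirely below the second.

**Case 1: $r=\kappa(z)\varphi_u(z)$ for some site $(u,z)$.** Take $R=\kappa(z)\Phi_u(z)$. Let $Z$ be the block in Lemma 3(b) for the label $\ell(z)$ and the schedules of track $u$. The set $2^kR+MZ$ is a cluster of $S$, so $n'\notin Z$.

By Lemma 3(b), some demand of $\ell(z)$ covers $n'$. By (V1), this demand is carried by points $x,y$ with $2\Phi_u(y)-\Phi_u(x)=R$. Take $u'=u$.

**Case 2: $r=0$.** Take twins $x=2y$ carrying the filling pair at $a$, any track $u=u'$, and $R=0$. Apply Lemma 3(a) to (7).

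**Case 3: all other $r$.** By (V2), choose points $x,y$ without twins that carry the filling pair at $a$. Choose $u,u'$ by (T2), and put $R=2\Phi_{u'}(y)-\Phi_u(x)$. By Lemma 3(a) and (C), it is enough to show that no dangerous triple involves both $u$ and $u'$.

Suppose that $(u,x')$, $(u',y')$ and $(u'',z)$, in some order, form a dangerous triple. Let $c,c'$ be the coefficients of $x',y'$ in the corresponding relation (3). By (T2), $(cx',c'y')$ is a rational multiple of $(-x,2y)$. Since $x$ and $y$ have no twins, we get $x'=x$, $y'=y$ and $c'=-2c$.

The form of the coefficients in (3) now forces $y$ to give the middle term, and forces $x$ and $y$ to occur in the same generation $j$. The remaining term therefore lies in $MI^+_j$ and is congruent to $2^jr$ modulo $M$. By (H2), it is also congruent to $2^j\kappa(z)\varphi_{u''}(z)$. So $r$ falls under Case 1, a contradiction.

By the criterion of Section 1, $S=S(A)$ for a sufficiently long initial segment $A$ of $S$.

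### 6.4 Gaps and growth

We claim that distinct elements $n,n'$ of generation $k$ satisfy
$$|n-n'|\ge2^{k-J}.\tag{8}$$
Each of them has the form
$$2^k\Phi_u(x)+M\sum_{i\le k}g_i2^{k-i}b^i,$$
where $g_i=\sigma w_i$ for $i<k$ and $g_k$ is a place.

If the coefficients $g_i$ of $n$ and $n'$ agree for all $i\ge J$, then $2^{k-J}$ divides $n-n'$, and (8) follows.

Otherwise, let $i\ge J$ be the highest position where they differ. If $i=k$, or if $i$ is free in both words, the two coefficients differ by at least $2$, by (D4). In the remaining case they differ by at least $1$, and one of the two words vanishes below $i$. In either case, (W2) shows that the two sums differ by at least $2^{k-i}b^{i-1}$. Since $i-1\ge j_0$, inequality (5) gives
$$|n-n'|\ge M2^{k-i}b^{i-1}-2F\cdot2^k\ge(6MF-2F)\,2^k\ge2^k.$$
This proves (8).

By (H1), the elements of generation $k$ have size $\asymp b^k$, and they lie at distance at least $b^k$ from all later generations. Together with (8), this gives
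$$a_{n+1}-a_n\gg a_n^{\delta}\gg n^\delta,\qquad\delta=\frac{\log2}{\log b}.$$

Finally, digit sets have size at most $b/q$, with equality for kind $0$. So every cluster of generation $k$ has $O((b/q)^k)$ elements, and a cluster of kind $0$ and shape $*$ has exactly $(b/q)^k$. The number of clusters in a generation is fixed. Hence
$$a_n\asymp n^\lambda,\qquad\lambda=\frac{\log b}{\log(b/q)}.$$
As $q\to\infty$, this exponent tends to $1/(1-\tau)$. It therefore lies in $(\lambda_1,\lambda_2)$, since $q$ was chosen sufficiently large. ∎
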